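\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{\bf A Short Computation of the Monodromy of the\\ Logarithmic Solutions of the Sixth Painlev\'e Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Guzzetti's formulae relating the logarithmic solutions of the sixth Painlev\'e equation to their monodromy data. One argument covers the three families of his paper. It needs a Neumann series, one classical formula of Gauss, and two traces.
\end{abstract}

\section{Introduction}

The sixth Painlev\'e equation is
\begin{multline*}
y''=\frac12\Big[\frac1y+\frac1{y-1}+\frac1{y-x}\Big](y')^2-\Big[\frac1x+\frac1{x-1}+\frac1{y-x}\Big]y'\\
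+\frac{y(y-1)(y-x)}{x^2(x-1)^2}\Big[\alpha+\beta\frac{x}{y^2}+\gamma\frac{x-1}{(y-1)^2}+\delta\frac{x(x-1)}{(y-x)^2}\Big].\tag{PVI}
\end{multline*}
To connect the behaviors of a solution at the critical points $0,1,\infty$, one expresses its integration constants through the monodromy of a linear system. For the solutions with logarithmic behavior this was done by Guzzetti \cite{G}, whose result we prove again here.

\subsection{Associated Fuchsian System}

Write $2\alpha=(\theta_\infty-1)^2$, $2\beta=-\theta_0^2$, $2\gamma=\theta_1^2$, $2\delta=1-\theta_x^2$, with $\theta_\infty\ne0$, and let $\sigma_3=\mathrm{diag}(1,-1)$. Consider
\begin{equation}\label{sys}
\frac{d\Psi}{d\lambda}=\Big[\frac{A_0}{\lambda}+\frac{A_x}{\lambda-x}+\frac{A_1}{\lambda-1}\Big]\Psi,\qquad A_0+A_x+A_1=-\frac{\theta_\infty}2\sigma_3,
\end{equation}
where $A_j(x)$ is a $2\times2$ matrix with eigenvalues $\pm\theta_j/2$. We use the correspondence of Jimbo and Miwa \cite[Appendix C]{JM}, which is the following. If (\ref{sys}) is compatible with $\partial_x\Psi=-A_x\Psi/(\lambda-x)$, then
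\begin{equation}\label{y}
y(x)=\frac{x(A_0)_{12}}{x[(A_0)_{12}+(A_1)_{12}]-(A_1)_{12}}
\end{equation}
solves (PVI), provided it is not identically $0,1,x$ or $\infty$. Conversely, $y$ determines the $A_j$ up to a constant diagonal conjugation. The \emph{monodromy associated to $y$} is that of (\ref{sys}), taken up to conjugation.

Let $x>0$ be small and fix $\epsilon=\pm1$. The loop $\gamma_j$, $j=0,x,1$, runs straight from $\lambda_0=i\epsilon/2$ towards $j$, circles it counter-clockwise and returns. Along it $\Psi\mapsto\Psi M_j$. The monodromy $M_\infty$ along a large positive circle is $M_1M_xM_0$ if $\epsilon=1$, and $M_0M_xM_1$ if $\epsilon=-1$.

\subsection{Background}

Jimbo \cite{J} treated the generic solutions, with $\tr(M_0M_x)=2\cos\pi\sigma$, by splitting (\ref{sys}) into two hypergeometric systems as $x\to0$. A logarithmic behavior appears in his paper as the limit $\sigma\to0$. Guzzetti derived the logarithmic behaviors by an asymptotic matching of the two systems \cite{G0}, and computed their monodromy in \cite{G}. The computation selects bases of solutions at the three singular points of each system and connects them by N\o rlund's formulae, separately for each family. The results are reviewed in \cite{G1,G2}. Shimomura \cite{S} proved that the logarithmic series converge; see also Vyugin \cite{V}.

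Gluing two three-point systems along a circle is a known device. We take it from Its, Lisovyy and Prokhorov \cite{ILP} and from Gavrylenko and Lisovyy \cite{GL}, who use it for generic monodromy. See also Bolibruch \cite{B} on the confluence of Fuchsian singularities.

\subsection{Critical Behaviors}

The behaviors in question are, for $x\to0$ and $r\in\mathbb C$,
\begin{align}
y&\sim x\Big\{\frac{\theta_x^2-\theta_0^2}4\Big[\ln x+\frac{4r+2\theta_0}{\theta_0^2-\theta_x^2}\Big]^2+\frac{\theta_0^2}{\theta_0^2-\theta_x^2}\Big\},&&\theta_0^2\ne\theta_x^2,\label{log1}\\
y&\sim x(r\pm\theta_0\ln x),&&\theta_0^2=\theta_x^2\ne0.\label{log2}
\end{align}
Here $\sim$ means that the difference is $O(x^{1+\eta})$, for some $\eta>0$, in a sector around the positive axis. Both are instances of
\begin{equation}\label{log}
y\sim xP(\ln x),\qquad P(t)=\frac{\theta_x^2-\theta_0^2}4(t+\rho)^2-\theta_0(t+\rho),
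\end{equation}
with $\rho\in\mathbb C$ and $(\theta_0,\theta_x)\ne(0,0)$. For (\ref{log1}) take $\rho=4r/(\theta_0^2-\theta_x^2)$. For (\ref{log2}) with the lower sign take $\rho=-r/\theta_0$. The upper sign is obtained by $\theta_0\mapsto-\theta_0$, which changes neither (PVI) nor (\ref{sys}).

\subsection{Results of this Paper}

1) Proposition \ref{main} gives the monodromy of (\ref{log}), the traces, and the integration constant in terms of the traces. It contains the main result of \cite{G}, which is Proposition 2 there. Existence and uniqueness of the solution are part of the proof.

\smallskip
2) Propositions \ref{simple} and \ref{nongen}, which are Propositions 3 and 4 of \cite{G}, follow by substituting values of the parameters.

\smallskip
3) A few signs and constants in the arXiv version of \cite{G} need correction. They are listed in subsection \ref{compare}.

\smallskip
The proof is short for two reasons. The matching is exact, so no monodromy matrix has to be obtained as a limit. And no connection matrix is computed: the monodromy of a three-point system is fixed by its traces and \emph{one eigenvector}. The use of traces is Riemann's rigidity argument, and the eigenvector is supplied by Lemma \ref{eigen}. No result of \cite{G} is used. We do not repeat its classification of monodromy data, or its transfer of the results to the other critical behaviors by the symmetries of (PVI).

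\section{Exact Matching}

\subsection{The Reduced Systems}

Let $L$ be nilpotent and $A$ traceless. Since $n-\mathrm{ad}\,L$ is invertible for $n\ge1$, the method of Frobenius gives a unique solution
\begin{equation}\label{three}
Y=G(z)z^L\qquad\text{of}\qquad\frac{dY}{dz}=\Big[\frac Lz+\frac A{z-1}\Big]Y
\end{equation}
with $G$ holomorphic in $|z|<1$ and $G(0)=I$. Moreover $\det Y=1$.

Put $N=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. We shall often use
\begin{equation}\label{conj}
e^{tN}\mat{a}{0}{c}{b}e^{-tN}=\mat{a+ct}{(b-a)t-ct^2}{c}{b-ct}.
\end{equation}
As in \cite{G}, up to a conjugation, the reduced systems have the residues
$$
\hat A_0=e^{\rho N}\mat{\frac{\theta_0}2}{0}{\frac{\theta_0^2-\theta_x^2}4}{-\frac{\theta_0}2}e^{-\rho N},\qquad
\hat A_x=N-\hat A_0,\qquad
\hat A_1=\mat{-\frac{\theta_\infty}2}{-1}{\frac{\theta_\infty^2-\theta_1^2}4}{\frac{\theta_\infty}2}.
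$$
Each $\hat A_j$ is traceless with determinant $-\theta_j^2/4$, and $N+\hat A_1$ is lower triangular with diagonal $-\theta_\infty\sigma_3/2$. Define $\Psi_{OUT}$ and $\Psi_0$ by
\begin{align*}
\frac{d\Psi_{OUT}}{d\lambda}&=\Big[\frac N\lambda+\frac{\hat A_1}{\lambda-1}\Big]\Psi_{OUT},&\Psi_{OUT}&=G(\lambda)\lambda^N\quad(|\lambda|<1),\\
\frac{d\Psi_0}{d\mu}&=\Big[\frac{\hat A_0}\mu+\frac{\hat A_x}{\mu-1}\Big]\Psi_0,&\Psi_0&=\tilde G(1/\mu)\mu^N\quad(|\mu|>1),
\end{align*}
with $G(0)=\tilde G(0)=I$ and $\arg\lambda=\arg\mu=\epsilon\pi/2$ at the base point. Both are of the form (\ref{three}), the second in the variable $z=1/\mu$ with $L=-N$.

\subsection{Construction of the Solution}

\begin{lemma}\label{glue}
(PVI) has a solution $y=xP(\ln x)+O(x^2\ln^4x)$, $|\arg x|<\pi/2$, with the following monodromy: $M_1$ is the monodromy matrix of $\Psi_{OUT}(\lambda)$ along $\gamma_1$, and $M_0$, $M_x$ are those of $\Psi_0(\lambda/x)$ along $\gamma_0$, $\gamma_x$.
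\end{lemma}

\noindent{\it Proof:} For $|x|<|\lambda|<1$ we have
$$
G(\lambda)\,x^N\Psi_0(\lambda/x)=J\,\Psi_{OUT}(\lambda),\qquad J:=G(\lambda)\,x^N\tilde G(x/\lambda)\,x^{-N}G(\lambda)^{-1}.
$$
The matrix $J$ is single-valued in $\lambda$. Since $x^N=I+N\ln x$, it equals $I+O(x\ln^2x)$ uniformly for $\frac14\le|\lambda|\le\frac34$.

Consider the Banach algebra of matrix Laurent series with norm
$$\Big\|\sum f_n\lambda^n\Big\|=\sum|f_n|\max\{(1/3)^n,(2/3)^n\},$$
and let $\Pi$ be the projection onto the powers $n\ge0$. Cauchy's inequalities give $\|J-I\|=O(x\ln^2x)$. So for small $x$ the linear equation
$$R_+=I-\Pi\big(R_+(J-I)\big)$$
is solved by a Neumann series, holomorphically in $x$. Put $R_-=R_+J$. Then $\Pi R_+=R_+$ and $\Pi R_-=I$. Thus $R_+$ is holomorphic in $|\lambda|<\frac23$, $R_-$ is holomorphic in $|\lambda|>\frac13$, and $R_-(\infty)=I$. Both are $I+O(x\ln^2x)$ uniformly, hence invertible. With $T=R_+G\,x^N$, the two expressions
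\begin{equation}\label{Psi}
\Psi=\begin{cases}T(\lambda,x)\,\Psi_0(\lambda/x),&|\lambda|<2/3,\\ R_-(\lambda,x)\,\Psi_{OUT}(\lambda),&|\lambda|>1/3,\end{cases}
\end{equation}
agree on the overlap. The left factors are single-valued, so $\Psi$ has the stated monodromy.

By (\ref{Psi}), $\partial_\lambda\Psi\,\Psi^{-1}$ is rational, with at most simple poles at $0,x,1$. Its residues $A_j$ are conjugate to the $\hat A_j$, and their sum is $N+\hat A_1$ because $R_-(\infty)=I$. Likewise $\partial_x\Psi\,\Psi^{-1}$ is holomorphic for $|\lambda|>\frac13$ and vanishes at $\infty$, while for $|\lambda|<\frac23$ it equals
$$\partial_xT\,T^{-1}-T\Big[\frac Nx+\frac{\hat A_x}{\lambda-x}\Big]T^{-1}.$$
By Liouville's theorem it is $-A_x/(\lambda-x)$.

Since $\theta_\infty\ne0$, a constant unipotent lower triangular conjugation turns $N+\hat A_1$ into $-\theta_\infty\sigma_3/2$. It changes no $(1,2)$ entry, so (\ref{y}) applies as it stands. Finally,
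$$A_0=R_+(0)\,x^N\hat A_0x^{-N}R_+(0)^{-1},\qquad A_1=R_-(1)\hat A_1R_-(1)^{-1}.$$
By (\ref{conj}), $(A_0)_{12}=P(\ln x)+O(x\ln^4x)$ and $(A_1)_{12}=-1+O(x\ln^2x)$. Substitution into (\ref{y}) gives the behavior of $y$.\qed

\subsection{Uniqueness}

\begin{lemma}\label{unique}
Only one solution of (PVI) has the behavior (\ref{log}).
\end{lemma}

\noindent{\it Proof:} With $y=xw$ and $t=\ln x$, (PVI) becomes
$$
\ddot w=\frac{\dot w^2-\theta_0^2}{2w}+\frac{\dot w^2-\theta_x^2}{2(w-1)}+\frac{\theta_0^2-\theta_x^2}2+xF,
$$
where $F$ is a polynomial in $x$, $w$, $\dot w$ and the inverses of $w$, $w-1$, $1-x$, $1-xw$. Let $t\to-\infty$. As $P$ is a non-constant polynomial, on the convex set $|w-P|+|\dot w-\dot P|\le1$ we have $w\to\infty$ and $\dot w/w\to0$, and $F$ and its derivatives grow at most like a power of $|t|$. So the derivatives of the right side with respect to $w$ and $\dot w$ tend to zero uniformly on this set.

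If $y$ satisfies (\ref{log}), then $w-P$ is $O(e^{\eta t})$, and so is its derivative, by Cauchy's inequality. The difference $\Delta$ of two such functions $w$ therefore satisfies $|\ddot\Delta|\le o(1)(|\Delta|+|\dot\Delta|)$, and
$$K(\tau)=\sup_{t\le\tau}e^{-\eta t}(|\Delta|+|\dot\Delta|)$$
is finite. Integrating twice from $-\infty$ gives $K(\tau)\le o(1)K(\tau)$ as $\tau\to-\infty$. Hence $\Delta=0$.\qed

\section{One Eigenvector of the Monodromy}

Let $\psi=\Gamma'/\Gamma$ and let $\gamma_E=-\psi(1)$ be Euler's constant. The only special-function identity we need, besides elementary properties of $\psi$, is Gauss's formula \cite[15.8.10, $m=0$]{DLMF}. For $a,b\notin\{0,-1,-2,\dots\}$ and $\zeta\to1^-$,
\begin{equation}\label{gauss}
f(\zeta):=\sum_{n\ge0}\frac{\Gamma(a+n)\Gamma(b+n)}{n!\,\Gamma(a+b+n)}\zeta^n=-\ln(1-\zeta)-\psi(a)-\psi(b)-2\gamma_E+o(1).
\end{equation}

\begin{lemma}\label{eigen}
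In (\ref{three}), let $Av=\frac\theta2v$ with $Lv\ne0$, and let $A+L$ have eigenvalues $\pm\frac\phi2$. Put
$$a=1+\frac{\theta+\phi}2,\qquad b=1+\frac{\theta-\phi}2,\qquad h=\psi(a)+\psi(b)+2\gamma_E,$$
and suppose $a,b\notin\{0,-1,-2,\dots\}$. Let $M$ be the monodromy of $Y$ around $z=1$, reached along $0<z<1$ with $\ln z$ real. Then $e^{hL}v$ is an eigenvector of $M$ with eigenvalue $e^{i\pi\theta}$.
\end{lemma}

\noindent{\it Proof:} In the basis $(Lv,v)$ we have $L=N$ and $A=\left(\begin{smallmatrix}-\theta/2&0\\c&\theta/2\end{smallmatrix}\right)$, where $4c=\phi^2-\theta^2$. Put $\zeta=1-z$ and $D=\zeta\,d/d\zeta$. The system for a column $u=(u_1,u_2)^T$ reads
$$u_2=(1-\zeta^{-1})(D+\tfrac\theta2)u_1,\qquad(D-\tfrac\theta2)u_2=cu_1.$$
For $u_1=\zeta^{1+\theta/2}f$ this amounts to
$$D(D+a+b-1)f=\zeta(D+a)(D+b)f,$$
which the series (\ref{gauss}) satisfies. The resulting solution $u$ is $\zeta^{\theta/2}$ times a vector holomorphic at $\zeta=0$. So $u=Yk$ with $Mk=e^{i\pi\theta}k$.

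As $z\to0^+$, the first row of $Y$ is $(1,\ln z)+o(1)$, while $u_1=-h-\ln z+o(1)$ by (\ref{gauss}). Hence $k=-(h,1)^T=-e^{hL}v$.\qed

\section{Monodromy Data of the Solution (\ref{log})}

Set $s(z)=\sin\frac{\pi z}2$ and
\begin{align*}
q&=\rho-i\pi\epsilon-\psi\Big(1-\frac{\theta_0+\theta_x}2\Big)-\psi\Big(1-\frac{\theta_0-\theta_x}2\Big)-2\gamma_E,\\
\omega&=\psi\Big(\frac{\theta_1+\theta_\infty}2\Big)+\psi\Big(1+\frac{\theta_1-\theta_\infty}2\Big)+2\gamma_E,\\
m_0&=\frac{\cos\pi\theta_0-\cos\pi\theta_x}{\pi i},\qquad m_1=\frac{\cos\pi\theta_\infty-\cos\pi\theta_1}{\pi i}.
\end{align*}

\begin{prop}\label{main}
(PVI) has exactly one solution with the behavior (\ref{log}). Suppose that no argument of $\psi$ above lies in $\{0,-1,-2,\dots\}$. Then the monodromy of this solution is
\begin{gather*}
M_0=e^{qN}\mat{e^{i\pi\theta_0}}{0}{m_0}{e^{-i\pi\theta_0}}e^{-qN},\qquad
M_1=e^{\omega N}\mat{e^{-i\pi\theta_1}}{0}{m_1}{e^{i\pi\theta_1}}e^{-\omega N},\\
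M_x=e^{2\pi iN}M_0^{-1}\quad(\epsilon=1),\qquad M_x=M_0^{-1}e^{2\pi iN}\quad(\epsilon=-1).
\end{gather*}
The traces are $\tr(M_0M_x)=2$ and
\begin{align*}
\tr(M_0M_1)&={\bf a}(q-\omega)^2+{\bf b}(q-\omega)+{\bf c},\\
\tr(M_1M_x)&=-{\bf a}(q-\omega)^2+{\bf B}(q-\omega)+{\bf C},
\end{align*}
where
\begin{align*}
{\bf a}&=\frac4{\pi^2}\,s(\theta_0+\theta_x)s(\theta_0-\theta_x)s(\theta_\infty+\theta_1)s(\theta_\infty-\theta_1),\\
{\bf b}&=\frac4\pi\big[\sin\pi\theta_1\;s(\theta_0+\theta_x)s(\theta_0-\theta_x)+\sin\pi\theta_0\;s(\theta_\infty+\theta_1)s(\theta_\infty-\theta_1)\big],\\
{\bf c}&=2\cos\pi(\theta_0-\theta_1),\qquad{\bf B}=-{\bf b}-2\pi i\epsilon\,{\bf a},\\
{\bf C}&=2e^{-i\pi\epsilon\theta_1}\cos\pi\theta_x+2e^{i\pi\epsilon\theta_0}\cos\pi\theta_\infty-2e^{i\pi\epsilon(\theta_0-\theta_1)}.
\end{align*}
Conversely, $q$, and with it $\rho$ and $r$, is given by
\begin{equation}\label{inverse}
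q=\omega+\frac{\tr(M_0M_1)+\tr(M_1M_x)-{\bf c}-{\bf C}}{{\bf b}+{\bf B}}\qquad\text{if }{\bf a}\ne0,
\end{equation}
and by $q=\omega+(\tr(M_0M_1)-{\bf c})/{\bf b}$ if ${\bf a}=0$ and ${\bf b}\ne0$.
\end{prop}

\noindent{\it Note:} The condition on $\psi$ is no restriction when $\theta_0,\theta_1\notin\mathbb Z$, and so none under the hypothesis of \cite{G} that all four $\theta$'s are non-integer. Indeed, the sign of $\theta_1$ is at our disposal. If the condition on $\omega$ fails for both signs, then both numbers $(\theta_1\pm\theta_\infty)/2$ are integers, so $\theta_1\in\mathbb Z$. The same reasoning applies to $q$, since (\ref{log1}) is invariant under $(\theta_0,r)\mapsto(-\theta_0,r+\theta_0)$. For (\ref{log2}) the arguments in $q$ are $1$ and $1\pm\theta_0$.

\subsection{Derivation of Proposition \ref{main}}

Existence and uniqueness are Lemmas \ref{glue} and \ref{unique}. We compute the matrices described in Lemma \ref{glue}, all of which have determinant $1$. Recall that the local monodromy at a Fuchsian point with exponents $\pm\theta/2$ has trace $2\cos\pi\theta$, and that $\tr(Xe^{\pm2\pi iN})=\tr X\pm2\pi iX_{21}$.

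\medskip\noindent{\bf The matrix $M_1$.}
The vector $v=(-2/(\theta_1+\theta_\infty),1)^T$ satisfies $\hat A_1v=\frac{\theta_1}2v$. Apply Lemma \ref{eigen} to $Y=\Psi_{OUT}$, with $L=N$, $\theta=\theta_1$, $\phi=\theta_\infty$. Since $\psi(1+z)-1/z=\psi(z)$, it gives the eigenvector $(\omega,1)^T=e^{\omega N}(0,1)^T$, with eigenvalue $e^{i\pi\theta_1}$. So $M_1$ has the stated form, for some value of $m_1$.

The monodromy of $\Psi_{OUT}$ at $0$ is $e^{2\pi iN}$. Taking the trace of its monodromy at $\infty$ we get
$$2\cos\pi\theta_\infty=\tr(M_1e^{2\pi iN})=2\cos\pi\theta_1+2\pi i\,m_1,$$
which fixes $m_1$.

\medskip\noindent{\bf The matrices $M_0$ and $M_x$.}
The substitution $z=1/(1-\mu)$ turns the system for $\Psi_0$ into (\ref{three}) with $L=-N$ and $A=\hat A_0$, so that $A+L=-\hat A_x$. The interval $0<z<1$ is the negative $\mu$-axis. There $\arg\mu=\epsilon\pi$ and $\ln\mu=-\ln z+i\pi\epsilon+O(z)$, hence $\Psi_0=Ye^{i\pi\epsilon N}$.

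The vector $v=(\rho,1)^T$ satisfies $\hat A_0v=-\frac{\theta_0}2v$. By Lemma \ref{eigen} with $\theta=-\theta_0$ and $\phi=\theta_x$, the matrix $M_0$ has the eigenvector $e^{-(h+i\pi\epsilon)N}v=(q,1)^T$, with eigenvalue $e^{-i\pi\theta_0}$. So $M_0$ has the stated form, for some value of $m_0$.

The monodromy of $\Psi_0$ along a large circle is $e^{2\pi iN}$. It equals $M_xM_0$ if $\epsilon=1$, and $M_0M_x$ if $\epsilon=-1$. This gives $M_x$ and $\tr(M_0M_x)=2$. Then
$$2\cos\pi\theta_x=\tr(M_0^{-1}e^{2\pi iN})=2\cos\pi\theta_0-2\pi i\,m_0$$
fixes $m_0$.

\medskip\noindent{\bf The traces.}
Put $d=q-\omega$ and $\nu_j=e^{i\pi\theta_j}$, and conjugate everything by $e^{-\omega N}$. By (\ref{conj}),
$$
M_0=\mat{\nu_0+m_0d}{(\nu_0^{-1}-\nu_0)d-m_0d^2}{m_0}{\nu_0^{-1}-m_0d},\qquad M_1=\mat{\nu_1^{-1}}{0}{m_1}{\nu_1}.
$$
Therefore
$$\tr(M_0M_1)=-m_0m_1d^2-2i(m_0\sin\pi\theta_1+m_1\sin\pi\theta_0)\,d+2\cos\pi(\theta_0-\theta_1).$$
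This is ${\bf a}d^2+{\bf b}d+{\bf c}$, because
$$m_0=\tfrac{2i}\pi s(\theta_0+\theta_x)s(\theta_0-\theta_x),\qquad m_1=\tfrac{2i}\pi s(\theta_\infty+\theta_1)s(\theta_\infty-\theta_1).$$
Next, $\tr(M_1M_x)=\tr(M_1M_0^{-1})+2\pi iX_{21}$, where $X=M_0^{-1}M_1$ if $\epsilon=1$ and $X=M_1M_0^{-1}$ if $\epsilon=-1$. Using $M_0+M_0^{-1}=2\cos\pi\theta_0\,I$, we obtain
\begin{align*}
\tr(M_0M_1)+\tr(M_1M_x)&=4\cos\pi\theta_0\cos\pi\theta_1+2\pi i\big(\epsilon m_0m_1d+m_1\nu_0^{\epsilon}-m_0\nu_1^{-\epsilon}\big)\\
&=-2\pi i\epsilon\,{\bf a}\,d+{\bf c}+{\bf C}.
\end{align*}
This gives $\tr(M_1M_x)$ and (\ref{inverse}). When ${\bf a}=0$, the formula for $\tr(M_0M_1)$ is linear in $q$, and the last assertion follows.\qed

\subsection{Comparison with the Formulae of \cite{G}}\label{compare}

This subsection is not part of the proof. In \cite{G} each matrix is presented through a diagonalizing matrix built from $\Gamma$-functions. Let ${\bf a}\ne0$ and $\kappa(z)=\pi\cot\frac{\pi z}2$. The eigenvectors $(\xi,1)^T$ of the matrices of Proposition \ref{main} are read off from their second rows:
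$$
\begin{array}{l|l|l}
&\text{values of }\xi&\text{matrix in \cite{G}}\\ \hline
M_0&q+\kappa(\theta_0+\theta_x)+\kappa(\theta_0-\theta_x),\quad q&EC^{(*)}_{0\infty}\\
M_x&q+i\pi\epsilon+\kappa(\theta_0\pm\theta_x)&EC^{(*)}_{0\infty}(C^{(*)}_{01})^{-1}\\
M_1&\omega,\quad\omega+\kappa(\theta_1+\theta_\infty)+\kappa(\theta_1-\theta_\infty)&BC_{01}^{-1}\\
M_\infty\ (\epsilon=1)&\omega-i\pi+\kappa(\theta_1\mp\theta_\infty)&C_{OUT}
\end{array}
$$
By $\Gamma(z)\Gamma(1-z)=\pi/\sin\pi z$, these vectors are proportional to the columns of the matrices on the right. The coefficients ${\bf a},{\bf b},{\bf c}$, and ${\bf B},{\bf C}$ for $\epsilon=-1$, also coincide with those of \cite{G}. For that value of $\epsilon$, the product giving $M_\infty$ is $M_0M_xM_1$.

Three items in the arXiv version of \cite[Proposition 2]{G} must be corrected. Each correction can be checked independently of our computation.

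\begin{itemize}
\item[i)] The second $\psi$ in $\omega$ is printed with a minus sign. For $\theta_1=0$, $\theta_\infty=1$, Section 7 of \cite{G} finds the value $-4\ln2$, which requires the plus sign.
\item[ii)] The term $-i\pi\epsilon$ in $q$ is printed as $-4i\pi\epsilon$; the other terms agree, by $\psi(1+z)=\psi(z)+1/z$. Changing $\epsilon$ conjugates $M_0$ by $e^{\pm2\pi iN}$, so it must shift $q$ by $\pm2\pi i$.
\item[iii)] The leading coefficient of $\tr(M_1M_x)$ is printed as $+{\bf a}$, and this carries over to the inverse formula. When $\tr(M_0M_x)=2$, the Fricke cubic relation \cite{J,G1} makes $(\tr(M_0M_1)+\tr(M_1M_x))^2$ an affine function of the two traces. So the terms in $q^2$ must cancel in their sum.
\end{itemize}

\section{Monodromy Data of the Solution (\ref{log2})}

\begin{prop}\label{simple}
Let $\theta_x^2=\theta_0^2$, $\theta_0\notin\mathbb Z$, $\epsilon=1$, and let $\omega$ be finite. The solution $y\sim x(r+\theta_0\ln x)$ has $M_1$ as in Proposition \ref{main}, and
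\begin{gather*}
M_0=e^{qN}e^{-i\pi\theta_0\sigma_3}e^{-qN},\qquad M_x=e^{2\pi iN}M_0^{-1},\\
q=\frac r{\theta_0}-\psi(1+\theta_0)-\gamma_E-i\pi.
\end{gather*}
If $\theta_\infty\pm\theta_1\notin2\mathbb Z$, then
$$
\frac r{\theta_0}=\omega+\psi(1+\theta_0)+\gamma_E+i\pi+\frac\pi4\,\frac{2\cos\pi(\theta_0+\theta_1)-\tr(M_0M_1)}{\sin\pi\theta_0\;s(\theta_\infty+\theta_1)s(\theta_\infty-\theta_1)}.
$$
For $y\sim x(r-\theta_0\ln x)$, replace $\theta_0$ by $-\theta_0$.
\end{prop}

\noindent{\it Proof:} Apply Proposition \ref{main} with $-\theta_0$ in place of $\theta_0$ and $\rho=r/\theta_0$. Here $m_0={\bf a}=0$.\qed

\medskip
The formula for $r$ is that of \cite[Proposition 3]{G}, with $\omega$ corrected as above. The matrix $E$ there should be read as $e^{qN}e^{-i\pi\theta_0\sigma_3/2}$, which multiplies its $(1,2)$ entry by $e^{i\pi\theta_0/2}$.

\section{Monodromy Data in the Non-generic Case}

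\begin{prop}\label{nongen}
Let $\theta_0=2p$ with $p\in\mathbb Z\setminus\{0\}$, $\theta_x=\theta_1=0$ and $\theta_\infty=1$. For every $r$, the solution
$$y\sim x\Big[1-p^2\Big(\ln x+\frac{r+p}{p^2}\Big)^2\Big]$$
has the monodromy
$$
M_0=I,\qquad M_x=\mat{1}{2\pi i}{0}{1},\qquad
M_1=\mat{1-\frac{8i}\pi\ln2}{-\frac{32i}\pi\ln^22}{\frac{2i}\pi}{1+\frac{8i}\pi\ln2}.
$$
Thus $\tr(M_0M_x)=\tr(M_0M_1)=2$ and $\tr(M_1M_x)=-2$, and the monodromy does not determine $r$.
\end{prop}

\noindent{\it Proof:} The behavior is invariant under $(p,r)\mapsto(-p,r+2p)$, so we may take $p<0$. Then Proposition \ref{main} applies, with $m_0=0$, $m_1=2i/\pi$ and $\omega=2\psi(\frac12)+2\gamma_E=-4\ln2$. Formula (\ref{conj}) gives $M_1$.\qed

\end{document}
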